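\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\cal X}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\T}{{\cal T}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\spn}{{\rm span}\,}

\begin{document}
\title{Completions of cluster Poisson varieties and\\ Teichm\"uller spaces inside closed balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Fock and Goncharov attached two objects to a cluster Poisson variety. The tropical compactification is a closed ball, but records only directions at infinity. The special completion records actual limits, but is compact only in finite type, and on a surface it misses the pinched loops.

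We refine the tropical compactification of any positive space to a closed ball on which all positive functions have limits. For every cluster Poisson variety, we embed the positive part of the special completion, equivariantly and as an open subset, in a closed ball. This ball is the non-negative part of an affine scheme. For a decorated surface we get a closed ball containing the whole completion of the Teichm\"uller space, loops included. The method also applies to closed surfaces: every augmented Teichm\"uller space embeds in a closed ball which compactifies the Teichm\"uller space equivariantly.
\end{abstract}

\section{Introduction}

\subsection{Geometric motivation: two ways to leave a Teichm\"uller space}

Let $\T_{g,p}$ be the Teichm\"uller space of genus $g$ surfaces with $p$ cusps, $3g-3+p>0$. Thurston's compactification makes it a closed ball with an action of the modular group. The completion of Bers, Abikoff \cite{A} and Masur \cite{M}, also called the augmented Teichm\"uller space, adds marked nodal surfaces instead. It is not even locally compact. It also carries information which Thurston's boundary loses: if we pinch one loop, the Thurston limit is that loop, whatever the limiting nodal surface is.

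We show that one space can have the good properties of both.

\begin{theorem}\label{T1}
The space $\T_{g,p}$ is the interior of a closed ball $K_{g,p}$ such that the action of the modular group extends to $K_{g,p}$, and the identity of $\T_{g,p}$ extends to a topological embedding of the augmented Teichm\"uller space into $K_{g,p}$. This includes the case $p=0$.
\end{theorem}

Fock and Goncharov \cite{FG4} generalized both classical constructions. They proved that the positive part of any positive space has a tropical compactification, whose boundary is the spherical tropical space. For a cluster Poisson variety whose regular functions separate points they defined a special completion, a possibly non-separated scheme. For a surface it accounts for the strata without pinched loops. We strengthen both results, and Theorem \ref{T1} comes out of the proofs.

\subsection{Algebraic perspective: refining the tropical compactification}

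Let $\X$ be a positive space of dimension $n$, that is, a space with an atlas of rational coordinate systems related by subtraction free maps \cite{FG2}. Write $\X^+=\X(\R_{>0})$, and let $\Q_+(\X)$ be the semifield of positive rational functions. A chart $(X_1,\dots,X_n)$ identifies $\X^+$ with $V=\R^n$ by $x_i=-\log X_i$. It also identifies the tropical space $\X(\R^t)$ with $V$. We tropicalize by orders of vanishing:\footnote{This is the $\min$ convention. It differs from that of \cite{FG4} by $v\mapsto -v$, and makes the cone $x_i\geq0$ correspond to the limit $X_i\to0$.}
$$
f^t(v)=-\lim_{s\to+\infty}s^{-1}\log f(e^{-sv_1},\dots,e^{-sv_n}).
$$
In any chart, the tropical compactification $\overline{\X^+}$ is the radial compactification of $V$ \cite{FG4,Le}. The {\it positive cone} of a chart is $\{X_1^t\geq0,\dots,X_n^t\geq0\}$. Faces of positive cones are the {\it special cones}.

\begin{definition}
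A set $\F\subset\Q_+(\X)$ is {\rm admissible} if, for every chart, it can be listed as $f_1,f_2,\dots$, with repetitions allowed, so that $f_1,\dots,f_n$ are the coordinates and each later $f_j$ is a Laurent monomial in the functions $f_i$ and $1+f_i$, $i<j$. It is {\rm coherent} if moreover no $f^t$, $f\in\F$, takes both signs on one positive cone. We denote by $K_\F$ the closure of $\X^+$ in the cube $[0,\infty]^\F$.
\end{definition}

For $p\in K_\F$ let $N(p)$ be the set of $v\in\X(\R^t)$ such that, for all $f\in\F$,
$$
f(p)<\infty\ \Rightarrow\ f^t(v)\geq0,\qquad f(p)>0\ \Rightarrow\ f^t(v)\leq0 .
$$

\begin{theorem}\label{T2}
Let $\F$ be an admissible set on a positive space $\X$.

i) $K_\F$ is a closed ball with interior $\X^+$.

ii) The closure $\widetilde K_\F$ of $\X^+$ in $\overline{\X^+}\times K_\F$ is also a closed ball with interior $\X^+$. Its boundary consists of all pairs $([v],p)$ with $0\neq v\in N(p)$. The fibers of both projections
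$$
\overline{\X^+}\longleftarrow\widetilde K_\F\longrightarrow K_\F
$$
are points or closed balls.
\end{theorem}

{\bf Example.} The set $\F=\Q_+(\X)$ is admissible, because $a+b=a(1+b/a)$. It contains all monomials, so $N(p)$ is at most a ray and $\widetilde K_\F=K_\F$. Thus the tropical compactification is a quotient of a canonical closed ball, on which every positive rational function extends continuously with values in $[0,\infty]$.

\subsection{Compactifying special completions}

Let $\X$ be a cluster Poisson variety and $\Gamma_\X$ its cluster modular group. The special completion $\widehat\X$ of \cite{FG4} enlarges each coordinate torus to an affine space. Its strata are labeled by the special cones. Its positive part $\widehat\X(\R_{>0})$ is glued from the orthants $[0,\infty)^n$ along the strata with equal labels.

\begin{theorem}\label{T3}
Let $\X$ be any cluster Poisson variety, and let $\F$ be the set of all its cluster coordinates. Then $\F$ is coherent, and the following hold.

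i) $\widehat\X(\R_{>0})$ is an open subset of the closed ball $K_\F$, and the action of $\Gamma_\X$ extends to $K_\F$.

ii) Let $R$ be the ring generated by those Laurent monomials in $f$ and $1+f$, $f\in\F$, which are bounded on $\X^+$. Then $\Spec R$ is an affine Poisson scheme over $\Z$ with an action of $\Gamma_\X$. The set of its real points at which these generators are non-negative is $K_\F$.

iii) In each coordinate affine space one can invert polynomials with non-negative coefficients and constant term $1$, so that the resulting schemes are open in $\Spec R$. Their union is a $\Gamma_\X$-invariant regular separated scheme with a normal crossing boundary, whose strata are labeled by the special cones.
\end{theorem}

No hypothesis on regular functions is made. By i), in the topology given by its charts, $\widehat\X(\R_{>0})$ is a Hausdorff manifold with corners in every type.

The scheme in iii) has the same non-negative points as $\widehat\X$. Its strata are localizations of cluster varieties, whereas those of \cite{FG4} are their affine closures. Some such change is unavoidable. We show in Proposition \ref{A4} that the completion with affine closures as strata cannot be separated already in type $A_4$.

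In finite type $K_\F=\widehat\X(\R_{>0})$ is the generalized Stasheff polytope \cite{CFZ,HPS,FG4}. Affine varieties with this non-negative part were found by Brown \cite{B} in type $A$, and by Arkani-Hamed, He and Lam \cite{AHL} in all finite types; see \cite{AFPST} for algebras of finite representation type. They are our model for ii). Bossinger, Fr\'ias-Medina, Magee and N\'ajera Ch\'avez \cite{BFMN} degenerated $\widehat\X$, in any type, to the toric variety of the fan of special cones. Sorting tropical points by the signs of all cluster coordinates is Reading's construction of the mutation fan \cite{Re}.

\subsection{The strata with loops}

Let $\bS$ be a connected decorated surface which has an ideal triangulation. Its {\it vertices} are the holes without marked points and the boundary intervals. The enhanced Teichm\"uller space $\T_\bS$ is the positive part of $\X_{PGL_2,\bS}$ \cite{FG1,FG3}. As in \cite{FG4}, we use the atlas of all ideal triangulations.\footnote{It differs from the cluster atlas if there are triangulations with self-folded triangles.}

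A {\it simple $\X$-lamination} $\lambda=A\cup L$ consists of disjoint, pairwise non-isotopic curves: a set $A$ of non-boundary ideal edges, and a set $L$ of simple loops, none of which is contractible or surrounds a single hole without marked points. Cut $\bS$ along $\lambda$, and regard the $2|L|$ new circles as holes. We get a decorated surface $\bS_\lambda$. Let $\T_\lambda\subset\T_{\bS_\lambda}$ be the locus where the new holes are cusps. The completion of \cite{FG4} is ${\cal C}_\bS=\bigsqcup_\lambda\T_\lambda$.

A sequence in $\T_\bS$ {\it degenerates} to $z\in\T_\lambda$ if two conditions hold. First, $X_E\to0$ for all $E\in A$, in a triangulation containing $A$. Second, on each component of $\bS_\lambda$ the restricted local systems, framed at the old vertices, converge up to conjugation to that of $z$.

A union of coherent sets is coherent. So a positive space with a coherent set has a largest one, which depends only on the atlas.

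\begin{theorem}\label{T4}
The space $\X_{PGL_2,\bS}$ has a coherent set. Let $\F$ be the largest one. The identity of $\T_\bS$ extends to an injection $\iota$ of ${\cal C}_\bS$ into the closed ball $K_\F$, equivariant for the modular group. A sequence in $\T_\bS$ degenerates to $z$ if and only if it converges to $\iota(z)$.
\end{theorem}

So the positive atlas sees all strata of the completion. The proof uses Roger's induced triangulations and his formula for limits of shear coordinates, obtained for cusped surfaces in \cite{R1,R2}.

A closed surface has no ideal triangulations, and we treat it separately in Section \ref{S4}. In that case we do not prove an analog of Theorem \ref{T2} ii) for Thurston's boundary. For no surface do we describe geometrically the points of the ball outside the completion.

\section{Closed balls and completions}

\subsection{Compactifications of a positive space}\label{S1}

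We work in slightly greater generality. A sequence of positive functions $f_1,f_2,\dots$ on $V=\R^n$ is {\it recursive} if $f_i=e^{-x_i}$ for $i\leq n$, and each later $f_j$ is a finite product of rational powers of functions
$$
f_i,\qquad 1+f_i,\qquad\varphi(f_i),\qquad i<j,
$$
where $\varphi$ stands for any continuous function $[0,\infty]\to\R_{>0}$. Fix such a sequence, and let $K$ be the closure of $V$ in $\prod_j[0,\infty]$.

\paragraph{Non-negative parts of toric varieties.}
We recall some facts from \cite[4.1--4.2]{Fu}. A pointed rational cone $\sigma\subset V$ defines a partial compactification of $V$,
$$
V_\sigma={\rm Hom}(\sigma^\vee\cap\Z^n,\R_{\geq0})=\bigsqcup_{\tau\ {\rm face\ of}\ \sigma}O_\tau,\qquad O_\tau=V/\spn\tau .
$$
For rational $c\in\sigma^\vee$, the function $X^c=e^{-\langle c,x\rangle}$ is continuous on $V_\sigma$. It vanishes on $O_\tau$ exactly when $c|_\tau\neq0$. For a complete fan $\Sigma$ the $V_\sigma$ form an open cover of a compact space $V_\Sigma$. If a cone $C$ lies in a cone of $\Sigma$, and $\sigma$ is the smallest such cone, the identity of $V$ extends to a continuous map $V_C\to V_\Sigma$. On $O_C$ it is the linear projection onto $O_\sigma$.

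Call a function $f$ {\it monomial on $\Sigma$} if for each $\sigma\in\Sigma$ we have $f=X^cu$, where $c$ is rational and $u$ is positive and continuous on $V_\sigma$. Then $f^t=c$ on $\sigma$. This property survives refinement of the fan.

\begin{lemma}\label{fans}
For $m\geq n$, the sets
$$
\{v\in V\mid f_j^t(v)\star_j0,\ j\leq m\},\qquad\star_j\in\{\geq,=,\leq\},
$$
form the normal fan $\Sigma_m$ of a lattice polytope $P_m$. The functions $f_1,\dots,f_m$ are monomial on $\Sigma_m$ and embed $V_{\Sigma_m}$ into $[0,\infty]^m$. On $O_\sigma$ the function $f_j$ is $0$, is $\infty$, or is finite and positive, according as $f_j^t$ is positive, negative, or zero on the relative interior of $\sigma$.
\end{lemma}

{\bf Proof}. For $m=n$ we have the fan of orthants. Assume the lemma for $m$. On each $V_\sigma$ one of $f_j^{\pm1}$ is finite, so $1+f_j=f_j(1+f_j^{-1})$ is monomial on $\Sigma_m$. So is $\varphi(f_j)$, and hence so is $f=f_{m+1}$. Thus $\Sigma_{m+1}$ is obtained by cutting each cone of $\Sigma_m$ along the zero set of the linear function $f^t$, and it is a fan. On each of its cones $f=X^cu$ with $c$ of constant sign. So $f$ extends to $V_{\Sigma_{m+1}}$, with the stated values.

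Let $h_m$ be the support function of $P_m$. For small rational $\epsilon>0$, the function $h_m+\epsilon|f^t|$ is strictly convex across every wall of $\Sigma_{m+1}$. The first term ensures this on the old walls, and the second on the new ones. A multiple of this function defines $P_{m+1}$.

A cone is determined by the signs of the $f_j^t$ on its relative interior, so different strata have disjoint images in $[0,\infty]^{m+1}$. Let $\sigma\in\Sigma_{m+1}$, let $\tau\in\Sigma_m$ be the smallest cone containing it, and write $f=X^cu$ on $V_\tau$. Either $O_\sigma\to O_\tau$ is bijective, or $\sigma=\tau\cap c^\perp$ has codimension one in $\tau$. In the second case the fibers are lines on which $u$ is constant and $X^c$ is strictly monotone. So $f_1,\dots,f_{m+1}$ separate the points of $O_\sigma$. \qed

\vskip2mm
Hence $K$ is the inverse limit of the spaces $V_{\Sigma_m}$. For $p\in K$, let $\sigma_m(p)$ label the stratum containing the image of $p$. These cones decrease, and so do their relative interiors. By the lemma, $N(p)=\bigcap_m\sigma_m(p)$.

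\paragraph{The moment map.}
Put $\Phi_m(x)=\log\sum_we^{\langle w,x\rangle}$, where $w$ runs over the vertices of $P_m$. By \cite[4.2]{Fu}, $\nabla\Phi_m$ extends to a homeomorphism $\mu_m:V_{\Sigma_m}\to P_m$. It maps $O_\sigma$ onto the relative interior of the face with outer normal cone $\sigma$. There it is given by $\nabla\Phi_{m,\sigma}$, where $\Phi_{m,\sigma}$ is defined using only the vertices of that face. The function $\Phi_{m,\sigma}$ is convex, and strictly convex on lines not parallel to $\spn\sigma$.

Choose $\delta_m>0$ so that $\delta_m|w|\leq2^{-m}$ on $P_m$ and $\delta_m\Phi_m(0)\leq2^{-m}$. Set
$$
\Omega=\sum\delta_mP_m,\qquad\Phi=\sum\delta_m\Phi_m,\qquad\mu=\sum\delta_m\mu_m:K\longrightarrow\Omega .
$$
The Minkowski sum $\Omega$ is a convex body, and $\mu$ is continuous. The function $\Phi$ is strictly convex, $\nabla\Phi=\mu$ on $V$, and $\Phi$ differs by a bounded function from the support function $h$ of $\Omega$.

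\begin{proposition}\label{ball}
The map $\mu$ is a homeomorphism, and $\mu(V)$ is the interior of $\Omega$.
\end{proposition}

{\bf Proof}. If $w$ is interior to $\Omega$, then $\Phi-\langle w,\cdot\rangle$ attains a minimum, so $w\in\mu(V)$. By compactness $\mu$ is onto.

Suppose that $\mu(p)=\mu(q)$. Put $d_m=\delta_m(\mu_m(p)-\mu_m(q))$, so that $\sum d_m=0$. Viewed as a linear form, $d_m$ is non-negative on $\sigma_m(p)$. The convex cone generated by all the $d_m$ is a linear subspace. Otherwise some non-zero linear form on its span would be non-negative on every $d_m$, contradicting $\sum d_m=0$.

So $-d_m$ is a finite non-negative combination of the $d_k$. Therefore $d_m$ vanishes on $\sigma_k(p)$ for large $k$. That cone meets the relative interior of $\sigma_m(p)$, so $d_m$ vanishes on $\sigma_m(p)$. This means that $\sigma_m(p)\subset\sigma_m(q)$. By symmetry the two cones are equal. Denote them by $\sigma_m$.

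For large $m$ the span of $\sigma_m$ is a fixed subspace $\Lambda$. So there are $x,y\in V$ which represent $p,q$ in all the $O_{\sigma_m}$. By convexity of $\Phi_{m,\sigma_m}$ we have $\langle d_m,x-y\rangle\geq0$, and for large $m$ equality forces $x-y\in\Lambda$. These numbers add up to zero, so $p=q$. Finally, $\mu(V)$ is open by invariance of domain. \qed

\vskip2mm
{\bf Proof of Theorem \ref{T2}}. Part i) is Proposition \ref{ball}. Note that $v\in N(p)$ if and only if each $\mu_m(p)$ maximizes $v$ on $P_m$, that is, if and only if $\mu(p)$ maximizes $v$ on $\Omega$.

The gradient of $\sqrt{1+|x|^2}$ extends to a homeomorphism $\nu$ from $\overline{\X^+}$ onto the unit ball ${\mathbb B}$. Consider $\nu+\mu:\widetilde K_\F\to{\mathbb B}+\Omega$. On $V$ it is the gradient of a strictly convex function at bounded distance from the support function of ${\mathbb B}+\Omega$. As above, it maps $V$ bijectively onto the interior, and it is onto.

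Let $([v],p)\in\widetilde K_\F-V$, with $|v|=1$. Convexity gives $\langle\mu(x),x\rangle\geq\Phi(x)-\Phi(0)$. Dividing by $|x|$ and passing to the limit, we get $\langle\mu(p),v\rangle=h(v)$. Now addition is a bijection from the pairs $(v,w)$, where $|v|=1$ and $w$ maximizes $v$ on $\Omega$, onto the boundary of ${\mathbb B}+\Omega$. Its inverse is given by the nearest point projection to $\Omega$. So $\nu+\mu$ is a homeomorphism, and all such pairs occur. Over boundary points, the fibers of the two projections are faces of $\Omega$ and projectivizations of the pointed closed convex cones $N(p)$. \qed

\paragraph{Open charts.} The next lemma finds manifolds with corners inside $K$.

\begin{lemma}\label{open}
Let $C$ be the cone spanned by rational vectors $v_1,\dots,v_k$. Suppose that no $f_j^t$ takes both signs on $\{v_1,\dots,v_k\}$, and that the sequence contains functions $r_1,\dots,r_k$ with $r_i^t(v_j)=\delta_{ij}$. Then $C$ is simplicial, and the identity of $V$ extends to a continuous map $V_C\to K$. If finitely many $f_j$ separate the points of $O_C$, this map is an open embedding.
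\end{lemma}

{\bf Proof}. Take $m$ so large that all the functions mentioned are among $f_1,\dots,f_m$. The vectors $v_i$ lie in one cone of $\Sigma_m$. Let $\sigma$ be the smallest such cone. The $r_i^t$ are linear and non-negative on $\sigma$, which gives the first two claims. Under the last hypothesis $O_C\to O_\sigma$ is injective, so $\spn\sigma=\spn C$. Since $r_i^t\geq0$ on $\sigma$, we get $\sigma=C$. Thus $C$ is a cone of $\Sigma_m$ for all large $m$, and the preimage in $K$ of the open set $V_C\subset V_{\Sigma_m}$ is $V_C$ itself. \qed

\subsection{Special completions of cluster Poisson varieties}\label{S2}

Let $\F$ be the set of all cluster coordinates. A mutation replaces $X_k$ by $X_k^{-1}$, and multiplies the other coordinates by powers of $X_k$ and $1+X_k$. So $\F$ is admissible.

We need one deep fact. In any cluster chart, every cluster coordinate has the form $X^c\prod F_j^{b_j}$, where the $F_j$ are polynomials \cite[Proposition 3.13]{FZ}. By \cite[Corollary 5.5]{GHKK} and \cite[Proposition 5.6]{FZ}, the $F_j$ have constant term $1$, and the non-zero vector $c$ has all entries $\geq0$ or all entries $\leq0$. On the positive cone the tropicalization is therefore $c$, and $\F$ is coherent.

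\vskip2mm
{\bf Proof of Theorem \ref{T3}}. i) The group $\Gamma_\X$ permutes $\F$, so it acts on $K_\F$ and on $R$. List $\F$ starting from a given chart. Lemma \ref{open}, with $r_i=X_i$, shows that the orthant $[0,\infty)^n$ of this chart is the open subset of $K_\F$ where all $X_i$ are finite. Its stratum labeled by a special cone $C$ consists of the points where each $f\in\F$ is $0$, $\infty$ or neither, according to the sign of $f^t$ on the relative interior of $C$. This description does not involve the chart, and $N(p)=C$ on the stratum. So two orthants meet exactly along the strata with equal labels.

ii) Let $\G$ be the group generated by all $f$ and $1+f$. The ring $R$ is generated by the $g\in\G$ with $g^t\geq0$. We scale the Poisson bracket so that the constants $\{\log X_i,\log X_j\}$ are integers. Since $d\log(1+f)=\frac f{1+f}\,d\log f$, each $d\log g$ is an $R$-linear combination of the $d\log X_i$. Hence $R$ is closed under the bracket.

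The generators of $R$ are monomial on some $\Sigma_m$ and bounded, so they extend continuously to $K_\F$. Thus $K_\F$ maps to the set of non-negative points. The map is injective because $(1+f)^{-1}\in R$.

To prove that it is onto, fix $m\geq n$. For $\epsilon\in\{\pm1\}^m$ put
$$
w_j=1+f_j^{\epsilon_j},\qquad b_\epsilon=(w_1\cdots w_m)^{-1}\in R,\qquad\sigma=\{\epsilon_jf_j^t\geq0,\ j\leq m\}\in\Sigma_m .
$$
The function $b_\epsilon^t\geq0$ is piecewise linear and vanishes exactly on $\sigma$. So if $g^t\geq0$ on $\sigma$, then $gb_\epsilon^k$ is bounded for large $k$. Therefore
\begin{equation}\label{loc}
R[b_\epsilon^{-1}]=\Z[\,g\in\G\mid g^t\geq0\ \mbox{on}\ \sigma\,].
\end{equation}
By induction, any Laurent monomial $g$ in the $f_j$ and $1+f_j$, $j\leq m$, has the form
\begin{equation}\label{nf}
g=X^c\prod w_j^{k_j},\qquad g^t=c\ \mbox{on}\ \sigma ,
\end{equation}
and for $g=f_j$ only $w_1,\dots,w_{j-1}$ occur.

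Let $\chi:R\to\R$ be a non-negative point. Since $\sum_\epsilon b_\epsilon=1$, we have $\chi(b_\epsilon)>0$ for some $\epsilon$. Then $\chi$ extends to (\ref{loc}), and its values on the $X^c$, $c\in\sigma^\vee\cap\Z^n$, define a point $p_m\in V_\sigma$. By (\ref{nf}) and induction, $\chi(w_j)=w_j(p_m)$ for $j\leq m$. So $\chi(g)=g(p_m)$ for every bounded $g$ of the form (\ref{nf}). Lift the points $p_m$ to $K_\F$. Any limit point of the lifts maps to $\chi$.

iii) Take $m=n$ and all $\epsilon_i=1$, so that $\sigma$ is the positive cone and $b=\prod(1+X_i)^{-1}$. For $j>n$ let $\epsilon_j$ be the sign of $f_j^t$ on $\sigma$, and define $w_j$ as before. Let $U_j$ be the group generated by $w_1,\dots,w_j$. We claim that it is generated by polynomials in $X_1,\dots,X_n$ with non-negative integral coefficients and constant term $1$. Indeed, by (\ref{nf}) and induction, $f_j^{\epsilon_j}=X^cF/G$, where $0\neq c\geq0$ and $F,G\in U_{j-1}$ are such polynomials. Then $w_j=(G+X^cF)/G$.

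By (\ref{loc}) and (\ref{nf}), $R[b^{-1}]$ is obtained from $\Z[X_1,\dots,X_n]$ by inverting all these polynomials. Let $b',\sigma'$ belong to a second chart. In $R[b^{-1}]$ the element $b'$ is a unit times $X^c$, with $c\geq0$ and $\sigma\cap c^\perp=\sigma\cap\sigma'$. So the two open subschemes meet along the coordinate strata labeled by the common faces of $\sigma$ and $\sigma'$. The union over all charts is open in an affine scheme, hence separated. \qed

\paragraph{Why one localizes.}
The variety $\X_{A_4}$ is the space of configurations assigned to a heptagon. Its form is non-degenerate, and its regular functions separate points. A short diagonal $E$ gives a boundary divisor $X_E=0$ of type $A_3$, along which two consecutive points collide.

\begin{proposition}\label{A4}
Let $W$ be an integral scheme of finite type over $\C$, made of an open stratum $\Spec{\cal O}(\X_{A_4})$ and a closed stratum $D=\Spec{\cal O}(\X_{A_3})$. Suppose that $D$ is attached, at its generic point, as the divisor $X_E=0$. Then $W$ is not separated.
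\end{proposition}

{\bf Proof}. Among tuples of points of ${\mathbb P}^1$ whose cyclically consecutive members are distinct, a tuple outside all cluster tori has at least two coincidences. These tuples have codimension two. So ${\cal O}(\X_{A_k})$ is the ring of invariant regular functions on the smooth space of all tuples with distinct consecutive members.

Number the seven points $0,\dots,6$, so that $0$ and $6$ collide. Lift them to vectors with $\det(v_i,v_{i+1})=1$ for $0\leq i\leq5$. Then $v_{i+1}=z_iv_i-v_{i-1}$, and $(z_1,\dots,z_5)$ is defined up to the action of $\C^*$ with weights $(1,-1,1,-1,1)$. The polynomial $\Delta=\det(v_0,v_6)$ has weight $1$. Let
$$
U=\Spec\C[z_iz_j\mid i\ \mbox{odd},\ j\ \mbox{even}],
$$
a normal cone with vertex $q$. The open stratum of $W$ is the smooth variety $\{\Delta=1\}$. The stratum $D$ is the invariant theory quotient of the smooth variety $\{\Delta=0\}$. So $D$ is normal, closed in $U$, and contains $q$. The map $\{\Delta=1\}\to U$ is birational. Its fiber over $q$ is the affine plane
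$$
\Pi=\{z_2=z_4=0,\ z_1+z_3+z_5=1\}.
$$

Suppose that $W$ is separated. In a separated variety, the complement of a dense affine open set has pure codimension one. It follows that the normalization of $W$ has the same two strata, and we may assume that $W$ is normal. The $z_iz_j$ are regular in codimension one, so they define a birational morphism $W\to U$. Its fiber over $q$ consists of $\Pi$ and one point of $D$. By purity again, this point is not in the closure of $\Pi$.

By Zariski's main theorem, $W\to U$ is an open embedding near this point. The local inverse is a section of a separated morphism with dense image, so it is onto the preimage of a neighborhood of $q$. Then $\Pi$ is empty, a contradiction. \qed

\subsection{The completion of the enhanced Teichm\"uller space}\label{S3}

\paragraph{Cross-ratios.}
Let $\bF$ be the Farey set of $\bS$, that is, the cyclically ordered set of lifts of the vertices to the universal cover. A point $x\in\T_\bS$ gives an equivariant, order preserving injection $\xi_x:\bF\to\R{\mathbb P}^1$ \cite{FG1}. Let $|ab|$ be the absolute value of the determinant of unit vectors representing $\xi_x(a)$ and $\xi_x(b)$. For cyclically ordered points put
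$$
r(a,b,c,d)=\frac{|ab|\,|cd|}{|bc|\,|da|}.
$$
The coordinate $X_E$ is the cross-ratio of a quadrilateral whose diagonal $ac$ lifts $E$.

Let ${\cal R}$ be the set of all cross-ratios. Given an ideal triangulation, any quadruple lies in a polygon made of finitely many lifted triangles. Its cross-ratio is a cluster coordinate of this polygon. By the type $A$ case of Section \ref{S2}, the set ${\cal R}$ is coherent. So it lies in the largest coherent set $\F$.

Each curve $c$ of a lamination gives a tropical point $[c]$, and a weighted lamination is determined by its tropical point \cite{FG3}. For an edge $E$, the point $[E]$ is the basis vector in any triangulation containing $E$. For a loop $\gamma$,
\begin{equation}\label{trop}
r(a,b,c,d)^t([\gamma])=n_\gamma(ab|cd)-n_\gamma(bc|da),
\end{equation}
where $n_\gamma$ counts the lifts of $\gamma$ separating the indicated pairs.

\begin{lemma}\label{twist}
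For $f\in\F$ and a simple $\X$-lamination $\lambda$, the function $f^t$ does not take both signs on the points $[c]$, $c\in\lambda$.
\end{lemma}

{\bf Proof}. We induct on the number of loops. Without loops this is coherence. Otherwise draw a path in $\bS-\lambda$ from a vertex to some loop $\gamma$, and cross $\gamma$. If the component on the other side has a vertex, go to it. If not, that component has negative Euler characteristic. Then follow an essential arc in it from $\gamma$ to $\gamma$, and return parallel to the first path.

We get an ideal edge $E$ which crosses $\gamma$ essentially and misses the rest of $\lambda$. Let $E_k$ be its image under the $k$-th power of the Dehn twist along $\gamma$. The lemma holds for $(\lambda-\gamma)\cup E_k$. Counting crossings shows that $[E_k]/k$ tends to a positive multiple of $[\gamma]$. Since $f^t$ is continuous and homogeneous, the lemma holds for $\lambda$. \qed

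\paragraph{Pinching loops.}
Suppose first that $\lambda=L$ consists of loops. Call their lifts {\it leaves}. They cut the universal cover into {\it tiles}. A tile $Y$ covers a component of $\bS_L$, whose Farey set $\bF(Y)$ consists of the vertices in $Y$ and the boundary leaves of $Y$. The projection $\pr_Y:\bF\to\bF(Y)$ sends all vertices behind a boundary leaf to that leaf.

We say that a sequence $x_k\in\T_\bS$ {\it collapses} to $y\in\T_{\bS_L}$ if for each tile $Y$, after normalizing by elements of $PGL_2(\R)$,
$$
\xi_{x_k}(a)\longrightarrow\xi_y(\pr_Ya)\qquad\mbox{for all }a\in\bF .
$$

\begin{lemma}\label{collapse}
i) A sequence degenerates to $z\in\T_L$ if and only if it collapses to $z$.

ii) If a sequence collapses to $y$, every cross-ratio has a limit in $[0,\infty]$ depending only on $y$.
\end{lemma}

{\bf Proof}. i) A projective map is determined by the images of three points, so collapsing implies degenerating. Conversely, only the vertices behind a boundary leaf of $Y$ need attention. The holonomy of this leaf tends to a parabolic element, so its two fixed points tend to the cusp. They cut $\R{\mathbb P}^1$ into two arcs. One arc contains the images of the vertices behind the leaf. The other contains points converging to the other points of $\xi_z(\bF(Y))$. Hence the first arc shrinks to the cusp.

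ii) Any three vertices have distinct projections to some tile, namely to their median in the tree dual to the leaves. In the normalization of this tile all four points converge, and three of the limits are distinct. \qed

\vskip2mm
Fix a triangulation $T$, so that $\T_\bS=V$. Let $C\subset V$ be spanned by the $[\gamma]$, $\gamma\in L$. For $\gamma\in L$ choose a leaf over it. On each side of this leaf take two vertices with distinct projections to the tile adjacent on that side. No other leaf separates two of the four vertices from the other two. By (\ref{trop}) we get a cross-ratio $r_\gamma$ with $r_\gamma^t([\gamma'])=\delta_{\gamma\gamma'}$. Lemmas \ref{open} and \ref{twist} now give a continuous map $V_C\to K_{\cal R}$.

\begin{lemma}\label{pinch}
There is an injection $\kappa:O_C\to\T_{\bS_L}$ whose image contains $\T_L$, and whose coordinates are given by finitely many cross-ratios. A sequence in $V$ converges in $V_C$ to $p\in O_C$ if and only if it collapses to $\kappa(p)$.
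\end{lemma}

{\bf Proof}. {\it Step 1.} Here we follow \cite{R1}. Put $L$ in minimal position with respect to $T$. It cuts each triangle into one central piece and some corner triangles and rectangles. The non-central pieces join into strips. No strip closes up, since the loops are non-isotopic and do not surround holes without marked points. Shrinking each strip to an edge, we get an ideal triangulation of $\bS_L$. It has as many triangles as $T$, hence $n$ interior edges. So $\T_{\bS_L}=\R^n$ in logarithmic coordinates.

An interior edge $e$ of the new triangulation comes from parallel segments of edges $E_1,\dots,E_l$ of $T$, $l\geq1$. Define a linear map $\kappa:V\to\T_{\bS_L}$ by
$$
\kappa(x)_e=x_{E_1}+\dots+x_{E_l}.
$$
We claim that if $x_k$ collapses to $y$, then $\kappa(x_k)\to y$. Lift the strip to a tile $Y$, and let $a_ic_i$ be the lift of $E_i$. All $a_i$ have one projection to $\bF(Y)$, and all $c_i$ have another. In the product $X_{E_1}\cdots X_{E_l}$, an intermediate triangle contributes $|a_ic_i|/|a_ic_{i+1}|$ or $|c_ia_{i+1}|/|c_ia_i|$. These factors tend to $1$. The two end triangles, with third vertices $b$ and $d$, contribute $|a_1b||c_ld|/(|bc_1||da_l|)$, which tends to $X_e(y)$. This proves the claim. The cross-ratio $r_e=r(a_1,b,c_1,d)$ tends to $X_e(y)$ as well.

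{\it Step 2.} Let $x_k\to p\in O_C$ in $V_C$. By (\ref{trop}) and Lemma \ref{fans}, $r(a,b,c,d)$ tends to $0$ if a leaf separates $ab$ from $cd$. It has a finite positive limit if the four points have distinct projections to a tile $Y$. Normalize $\xi_{x_k}$ at three points with distinct projections to $Y$. Then $\xi_{x_k}$ converges to the composition of $\pr_Y$ with an order preserving injection of $\bF(Y)$, whose cross-ratios are invariant under the stabilizer of $Y$. So $x_k$ collapses to some $y$, and $\kappa(x_k)\to y$. It follows that $\kappa$ vanishes on $\spn C$, that $y=\kappa(p)$, and that $r_e(p)=X_e(\kappa(p))$.

{\it Step 3.} The subspace $\T_L\subset\R^n$ is given by $2|L|$ linear equations: the coordinates around each new hole add up to zero. Every $z\in\T_L$ is the limit of a degenerating sequence, obtained by opening the cusps to short geodesics and gluing. By Step 1 the image of $\kappa$ contains $\T_L$.

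The sum of the coordinates of $\kappa(x)$ around a hole coming from $\gamma$ is $\sum_Ei(E,\gamma)x_E$, where $i$ is the intersection number. These $|L|$ linear forms are independent, since a weighted system of disjoint loops is determined by its intersection numbers with $T$. Hence ${\rm rk}\,\kappa\geq(n-2|L|)+|L|=\dim O_C$. So $\kappa$ is injective on $O_C$.

{\it Step 4.} By Lemma \ref{open}, $V_C$ is open in $K_{\cal R}$. Let $x_k$ collapse to $\kappa(p)$. By Step 2 and Lemma \ref{collapse} ii), all cross-ratios of $x_k$ tend to their values at $p$. So $x_k\to p$ in $K_{\cal R}$, and hence in $V_C$. \qed

\vskip2mm
{\bf Proof of Theorem \ref{T4}}. Let $\lambda=A\cup L$, and take a triangulation containing $A$. Let $C_\lambda$ be spanned by the $[c]$, $c\in\lambda$. The loops do not cross $A$, so
$$
V=\R^A\times\prod V',\qquad C_\lambda=\R_{\geq0}^A\times\prod C',\qquad V_{C_\lambda}=(-\infty,\infty]^A\times\prod V'_{C'} .
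$$
The products run over the components of $\bS_A$, and $C'$ is spanned by the loops in the component. Cross-ratios of these components are cross-ratios of $\bS$. Apply Lemma \ref{open} to $\F$, using Lemma \ref{twist}, the functions $X_E$ and $r_\gamma$, and the functions $r_e$. It shows that $V_{C_\lambda}$ is open in $K_\F$.

For $z\in\T_\lambda$ put $\iota(z)=\kappa^{-1}(z)\in O_{C_\lambda}$. By Lemmas \ref{collapse} and \ref{pinch}, a sequence degenerates to $z$ exactly when it converges to $\iota(z)$. The point $\iota(z)$ determines $N(\iota(z))=C_\lambda$, hence $\lambda$, and then $z$.

The coordinates of all triangulations are tropically linear on $C_\lambda$. So the cone $C_\lambda$, and with it the subset $O_{C_\lambda}\subset K_\F$, do not depend on the triangulation. Within this subset $\iota(z)$ is the only point at which the cross-ratios of the components of $\bS_A$ take the values given by Lemma \ref{collapse} ii). So $\iota$ does not depend on the triangulation, and is equivariant. \qed

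\vskip2mm
{\bf Proof of Theorem \ref{T1} for $p>0$}. Let $S$ have $p$ holes and no marked points. The space $\T_{g,p}$ is a rational linear subspace of $\T_S=V$. Some of the $X_E$ are coordinates on it, and the rest are products of their rational powers. So $\F$ restricts to a recursive sequence. By Proposition \ref{ball}, the closure $K_{g,p}$ of $\T_{g,p}$ in $K_\F$ is a closed ball.

The augmented Teichm\"uller space is metrizable, and a sequence in $\T_{g,p}$ converges in it to $z$ exactly when it degenerates to $z$. By Theorem \ref{T4} this happens exactly when the sequence converges to $\iota(z)$. Given any sequence $z_k$ in the augmented space, choose $x_k\in\T_{g,p}$ within $1/k$ of both $z_k$ and $\iota(z_k)$. We see that $z_k\to z$ if and only if $\iota(z_k)\to\iota(z)$. \qed

\subsection{Closed surfaces}\label{S4}

Let $S$ be closed of genus $g\geq2$. A point $x\in\T_{g,0}$ identifies the circle $\partial\pi_1(S)$ with $\R{\mathbb P}^1$, so cross-ratios of points of this circle are functions on $\T_{g,0}$. Some of them detect the twist along a pinched loop, and have no limit. We select a set which avoids these and is still recursive.

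\paragraph{Regions and their cross-ratios.}
Let $M$ consist of one non-separating loop, or of two disjoint non-isotopic non-separating loops. Its leaves cut the universal cover into $M$-tiles. An {\it $M$-region} is a connected union $Q$ of finitely many $M$-tiles. Orient its boundary leaves as the boundary of $Q$, and let $\bF(Q)\subset\partial\pi_1(S)$ be the set of their terminal points. For a tile this is the Farey set of a component of $S-M$.

Let $\F$ be the set of cross-ratios of quadruples lying in some $\bF(Q)$, for all $M$ and $Q$. It is countable and invariant under the modular group. Let $K_{g,0}$ be the closure of $\T_{g,0}$ in $[0,\infty]^\F$.

Consider a leaf over a loop $c\in M$, with adjacent tiles $Y,Y'$ and stabilizer generated by $\gamma$. Choose $a\in\bF(Y)$ and $b\in\bF(Y')$ which are not ends of this leaf. We call $\{\gamma^ka,\gamma^kb\mid k\in\Z\}\subset\bF(Y\cup Y')$ a {\it collar set} for $c$. It is the Farey set of an annulus with one marked point on each boundary circle. Normalize it so that $\gamma$ acts by $z\mapsto e^\ell z$, $a=-1$ and $b=e^\tau$. Then $(\ell,\tau)\in\R_{>0}\times\R$ parametrizes the Teichm\"uller space of the annulus, and $\tau$ is a Fenchel--Nielsen twist parameter for $c$.

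\paragraph{A chart.}
Fix a non-separating loop $c$, a collar set for it, and an ideal triangulation of $S-c$. The latter has $6g-6$ shear coordinates. Their products around the two holes both equal $e^{\pm\ell}$, with a fixed sign. Choose $6g-8$ shear coordinates which are multiplicatively independent together with these two products. Add the two shear coordinates of the annulus. By Fenchel--Nielsen gluing, these $6g-6$ members of $\F$ give a homeomorphism $\T_{g,0}\to\R_{>0}^{6g-6}$.

\begin{proposition}\label{rec}
The set $\F$ can be listed as a recursive sequence starting from this chart.
\end{proposition}

{\bf Proof}. Call $f\in\F$ {\it reachable} if it occurs in a finite recursive sequence of members of $\F$ starting from the chart. Let $\G$ be the group of products of rational powers of $f$, $1+f$ and $\varphi(f)$, for reachable $f$. A member of $\F\cap\G$ is reachable, and finite recursive sequences can be concatenated. So it suffices to show that $\F\subset\G$.

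Call a subset of some $\bF(Q)$ {\it good} if all its cross-ratios lie in $\G$. By the formula for flips, a finite subset is good once the cross-ratios at the diagonals of one of its triangulations lie in $\G$. Call $M$ {\it good} if $\bF(Y)$ is good for every $M$-tile $Y$, and each loop of $M$ has a good collar set.

{\it Step 1: $\{c\}$ is good.} Let $\gamma\in\pi_1(S)$ have length $\ell$, and put $t=2\cosh(\ell/2)$. For $a$ not fixed by $\gamma$,
\begin{equation}\label{tr}
r(a,\gamma a,\gamma^2a,\gamma^3a)=\frac1{t^2-1},\qquad e^{\ell/2}=t\cdot\frac{1+\sqrt{1-4/t^2}}2 .
\end{equation}
Denote this cross-ratio by $r$. Then $t^2=(1+r)/r$, and the last factor in (\ref{tr}) has the form $\varphi(r)$. So if the orbit $\{\gamma^ka\}$ is good, then $t$ and $e^\ell$ lie in $\G$.

The collar set of the chart is good, so $e^\ell\in\G$ for the loop $c$. Hence all shear coordinates of $S-c$ lie in $\G$, and $\{c\}$ is good.

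{\it Step 2: if $M$ is good, so is $\bF(Q)$ for every $M$-region $Q$.} We induct on the number of tiles. Cut $Q$ along a leaf into $Q_1$ and $Q_2$. Take a good collar set $\{a_k=\gamma^ka,\ b_k=\gamma^kb\}$ at this leaf, with $a$ on the side of $Q_1$. For large $|k|$ we have $a_k\in\bF(Q_1)\cap\bF(Q)$ and $b_k\in\bF(Q_2)\cap\bF(Q)$.

Let $Z\subset\bF(Q)$ be finite. For large $k$ it lies in the union of the arcs $(a_{-k},a_k)$ and $(b_{-k},b_k)$. Add to $Z$ the six points $a_{-k},a_k,a_{k+1},b_{-k},b_k,b_{k+1}$. Triangulate the resulting polygon so that $a_{-k}a_ka_{k+1}$ and $b_{-k}b_kb_{k+1}$ are triangles. Every quadrilateral of this triangulation lies in $\bF(Q_1)$, in $\bF(Q_2)$, or in the collar set. So $Z$ is good.

{\it Step 3: if $M=\{c',d\}$ and $\{c'\}$ is good, then $M$ is good.} Since $d$ does not separate, every $M$-tile has infinitely many boundary leaves over $c'$. Use their terminal points to form collar sets for $c'$ and $d$. They are good by Step 2 applied to $\{c'\}$. In particular $t,e^\ell\in\G$ for the loop $d$.

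Triangulate $S-M$ so that each hole coming from $d$ lies inside a self-folded triangle, based at a hole coming from $c'$. The inner edge of such a triangle has coordinate $e^{\pm\ell}$. Its outer edge has a quadrilateral $(a,w,\gamma a,\omega)$, where $\gamma$ represents $d$ and fixes $\omega$. The point $w$ comes from $c'$. Otherwise the component would be a pair of pants bounded by $d,d,c'$, and $c'$ would separate. Sending $\omega$ to infinity, we compute
$$
\frac{r(a,w,\gamma a,\omega)}{r(a,w,\gamma a,\gamma^2a)}=1+e^{\pm\ell}=te^{\pm\ell/2}\in\G .
$$
The denominator is a cross-ratio of a $\{c'\}$-tile, and so are the coordinates of all remaining edges. Thus all shear coordinates of $S-M$ lie in $\G$.

{\it Step 4: if $M=\{c',d\}$ is good, then $\{d\}$ is good.} For a $\{d\}$-region $Q$, any finite subset of $\bF(Q)$ lies in $\bF(Q')$ for some $M$-region $Q'\subset Q$. Apply Step 2.

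Any two non-separating loops are joined by a chain of non-separating loops in which neighbors are disjoint \cite[Theorem 4.4]{FM}. So every $M$ is good, and $\F\subset\G$ by Step 2. \qed

\vskip2mm
{\bf Proof of Theorem \ref{T1} for $p=0$}. By Propositions \ref{ball} and \ref{rec}, $K_{g,0}$ is a closed ball with interior $\T_{g,0}$. The modular group acts on it by permuting $\F$.

Let $x_k\in\T_{g,0}$ converge in the augmented space to a point $z$ with pinched loops $L$. Let $Y$ be an $L$-tile, and normalize so that the holonomy of its stabilizer converges. An end $a$ of a lift of a closed geodesic either lies in the closed arc behind a boundary leaf of $Y$, or is fixed by a non-peripheral element of the stabilizer. In the first case $\xi_{x_k}(a)$ tends to the cusp, as in Lemma \ref{collapse}. In the second it tends to the corresponding fixed point for $z$. Two such points have the same limit only if they lie in the same closed arc.

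Take three points of some $\bF(Q)$. Every leaf of $L$ has at least two of them strictly on one side. This is clear if none of them is an end of the leaf. If one is, the leaf is a boundary leaf of $Q$, since axes with a common end coincide. Then the other two points lie strictly on the side of $Q$.

Orient each edge of the tree dual to the leaves of $L$ towards this side. There is no infinite oriented ray, since the corresponding arcs would shrink to one point. So at some tile all edges point inwards. In the normalization of this tile the three points have distinct limits. Hence every $f\in\F$ has a limit in $[0,\infty]$ which depends only on $z$. This defines a point $\iota(z)\in K_{g,0}$ with $x_k\to\iota(z)$.

Conversely, let $x_k\to\iota(z)$ in $K_{g,0}$. Every essential simple loop is disjoint from some other non-separating loop, so its cross-ratio (\ref{tr}) lies in $\F$. Therefore its length at $x_k$ tends to its length at $z$, taken in $[0,\infty]$. In particular the lengths of $L$ tend to zero. The Fenchel--Nielsen coordinates of $S-L$ depend continuously on the lengths of simple loops in it, so they tend to those of $z$. Thus $x_k\to z$. It follows that $\iota$ is injective, and the argument used for $p>0$ shows that it is a topological embedding. \qed

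\end{document}
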